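\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{rmks}[rmk]{Remarks}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Exp{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\def\re{{\mathrm e}}
\def\cS{{\mathcal S}}
\def\F{{\mathcal F}}

\title{A short proof of the excursion and path-functional estimates for processes with asymptotically zero drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a recurrent process $(X_t)$ on $[0,\infty)$ whose mean drift at $x$ is about $c/x$, Hryniv, Menshikov and Wade determined, up to logarithmic factors, the tails of the maximum, the duration and the sum of $X_t^\alpha$ over an excursion. From these they deduced the almost-sure growth of running maxima and path integrals. We give a short, self-contained proof under the same hypotheses, which require neither the Markov property nor bounded jumps. The three lower tail bounds come from stopping one bounded submartingale, and the upper bounds from two drift inequalities and a doubling recursion. No decomposition into crossings, overshoot estimate or general passage-time theorem is needed. The argument also closes the gap between the logarithmic exponents in the upper and lower tail bounds.
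\end{abstract}

\section{Introduction}

Processes on the half-line with mean drift of order $1/x$ at $x$ lie at the boundary between recurrence and transience. Their study goes back to Lamperti \cite{lamp1,lamp3}, who showed that their behaviour is governed by the first two moments of the increments. His method, which is to find functions of the process that are super- or submartingales away from the origin, does not need the Markov property. It therefore applies, for example, to the norm of a multidimensional random walk. The monograph \cite{mpw} gives a systematic account.

Hryniv, Menshikov and Wade \cite{hmw} used this method to describe excursions from $0$ in the recurrent case. Their central result is a two-sided tail estimate for the sum of $X_t^\alpha$ over an excursion \cite[Theorem 2.7]{hmw}. It contains their estimate for the duration, has a companion for the maximum, and yields the almost-sure growth of $\sum_{j \le t} X_j^\alpha$ \cite[Theorem 2.8]{hmw}. In this paper we give a simpler proof of these results. We recover all of Theorems 2.1--2.8 of \cite{hmw}, with unchanged hypotheses and with better logarithmic factors.

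We first recall the existing arguments. For the upper bounds, \cite{hmw} cuts an excursion into successive crossings of a bounded interval, and then controls the number of crossings and the overshoots. The time taken by a crossing is estimated by a general theorem of Aspandiiarov and Iasnogorodski \cite{ai}, which extends \cite{aim}; see also \cite[Section 2.7]{mpw}. The lower bounds are obtained in two stages. One Lyapunov function shows that a high level is reached with sufficient probability, and a second, combined with a maximal inequality from \cite{mvw}, shows that the descent is slow. Later work on lower bounds, such as \cite{bm,cmw}, has the same two stages. For Markov chains with more regularity, exact asymptotics for return times are known: see Alexander \cite{alexander} for nearest-neighbour walks, and Denisov, Korshunov and Wachtel \cite{dkwbook} for an approach by change of measure. Those results do not cover the processes of \cite{hmw}.

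Our proof keeps the Lyapunov functions of \cite{hmw} and changes how they are used, in three ways.

First, the mean time that an excursion spends in a bounded set is finite. A drift inequality that fails on such a set therefore costs only an additive constant, and the excursion need not be cut up. This device is familiar from Markov chain theory \cite[Chapter 14]{mt}, and appears for Lamperti-type chains in \cite{dkw}.

Second, we compare the duration with the maximum by an inequality of `good-$\lambda$' type. Such inequalities are due to Burkholder and Gundy \cite{bg}; for comparisons between stopping times and maxima of Brownian motion and Bessel processes, see \cite{burk,deb}. The inequality that we need takes a few lines to prove, and replaces the theorem of \cite{ai}.

Third, we flatten a Lyapunov function above level $y$, and compensate for the lost drift by a weight that grows exponentially in the time spent above $y$. One application of optional stopping then bounds from below the probability of spending time $y^2$ above $y$, which gives all the lower bounds together. A truncated Lyapunov function is already used in \cite{hmw}, though only until the high level is reached. The weight is of the usual Feynman--Kac kind, and related weighted functions are used in \cite{xwo} to bound occupation-time probabilities in a verification setting.

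Section \ref{sec:results} describes the model, states the results and compares them with \cite{hmw}. Section \ref{sec:proofs} contains the proofs, which use only textbook probability. We do not revisit the applications in \cite[Section 3]{hmw}.

\section{Main results on path functionals}
\label{sec:results}

\subsection{Description of the model}

The following assumptions are those of \cite{hmw}. Write $\N = \{1,2,\ldots\}$ and $\log^q x = (\log x)^q$.

\begin{itemize}
\item[(A0)] The process $X = (X_t)_{t \in \N}$ is adapted to a filtration $(\F_t)$ and starts at $X_1 = 0$. Its state space $\cS \subset [0,\infty)$ is unbounded and meets every bounded interval in a finite set.
\item[(A1)] There are functions $m : \cS^2 \to \N$ and $\varphi : \cS^2 \to (0,1]$ such that, for all $t \in \N$ and $z \in \cS$,
\[ \Pr [ X_{t+m(X_t,z)} = z \mid \F_t ] \geq \varphi (X_t,z), \text{ a.s.} \]
\end{itemize}

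Let $\Delta_t := X_{t+1} - X_t$. The moment condition is that, for some $p>2$, $\delta>0$ and $C<\infty$, and all $t$,
\begin{equation}
\label{moms}
\Exp [ |\Delta_t|^p \mid \F_t ] \leq C (1+X_t)^{p-2-\delta}, \text{ a.s.}
\end{equation}

\begin{itemize}
\item[(A2)] There are $c \in \R$ and $s^2 \in (0,\infty)$ such that, a.s., as $X_t \to \infty$,
\[ \Exp [ \Delta_t \mid \F_t ] = \frac{c + o(1/\log X_t)}{X_t}, \qquad \Exp [ \Delta_t^2 \mid \F_t ] = s^2 + o(1/\log X_t) . \]
\end{itemize}
Here and below, error terms as $X_t \to \infty$ are uniform in $t$ and in the sample point.

Let $\tau_0 := 1$ and $\tau_n := \min \{ t > \tau_{n-1} : X_t = 0\}$, where $\min \emptyset = \infty$. If $\tau_{n-1} < \infty$, the $n$th excursion is $(X_t)_{\tau_{n-1} \le t < \tau_n}$, and its duration is $\eta_n := \tau_n - \tau_{n-1}$.

\begin{itemize}
\item[(A3)] (a) On the event that every $\tau_n$ is finite, the excursions are i.i.d.

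(b) $\Pr [ \eta_{n+1} < \infty \mid \tau_n < \infty ] = \Pr [ \eta_1 < \infty ]$ for every $n \in \N$.
\end{itemize}

The results are expressed in terms of
\[ r := -2c/s^2 \qquad \text{and} \qquad \gamma := 1+r . \]

\subsection{Recurrence classification}

Call $X$ \emph{recurrent} if $\eta_1 < \infty$ a.s., and \emph{transient} otherwise. Recurrence is \emph{positive} or \emph{null} according as $\Exp[\eta_1]$ is finite or infinite.

\begin{theo}
\label{thm:rec}
Assume (A0)--(A3), and \eqref{moms} with $p>2$. Then $X$ is transient for $r<-1$, null-recurrent for $-1 \le r \le 1$, and positive-recurrent for $r>1$.
\end{theo}

This is \cite[Theorem 2.1]{hmw}, and is due in essence to \cite{lamp1,lamp3,mai}. In \cite{hmw} it is an input to the tail estimates. We do not need it for that purpose, and obtain it at the end from the same lemmas.

\subsection{Maxima, durations and single-excursion sums}

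For $\alpha \ge 0$, with the convention $0^0=1$, put
\[ M_n := \sup_{\tau_{n-1} \le t < \tau_n} X_t, \qquad \xi_n^{(\alpha)} := \sum_{\tau_{n-1} \le t < \tau_n} X_t^\alpha , \]
so that $\xi_n^{(0)} = \eta_n$. Let $T(y) := \# \{ t < \tau_1 : X_t > y \}$ be the time that the first excursion spends above $y$. The main theorem is as follows.

\begin{theo}
\label{thm:tails}
Assume (A0)--(A3), $r>-1$, and \eqref{moms} with $p > \max\{2,\gamma\}$. Let $\eps>0$. Then, for all large $y$,
\begin{equation}
\label{sandwich}
y^{-\gamma} \log^{-\eps} y \le \Pr [ T(y) \ge y^2 ] \le \Pr [ M_1 \ge y \text{ or } \eta_1 \ge y^2 ] \le y^{-\gamma} \log^{\eps} y .
\end{equation}
Consequently, if $\alpha \ge 0$ and $(\zeta,\theta)$ is any one of the pairs
\[ (M_1, \gamma), \qquad \Big(\eta_1, \frac{\gamma}{2}\Big), \qquad \Big(\xi_1^{(\alpha)}, \frac{\gamma}{\alpha+2}\Big), \]
then, for all large $x$,
\begin{equation}
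\label{tails}
x^{-\theta} \log^{-\eps} x \le \Pr [ \zeta \ge x ] \le x^{-\theta} \log^{\eps} x .
\end{equation}
In particular, for $q>0$, $\Exp[\zeta^q]$ is finite if and only if $q<\theta$.
\end{theo}

\begin{rmks}
(a) Theorem \ref{thm:tails} contains Theorems 2.2, 2.3 and 2.7 of \cite{hmw}. The lower bounds there are the same as in \eqref{tails}. In the upper bounds there, the powers of $\log x$ are $1+\eps$, $2+r+\eps$ and $1+\frac{2\gamma}{\alpha+2}+\eps$, respectively.

(b) Neither logarithmic factor in \eqref{tails} can in general be replaced by a constant. Let $v_k = k^r \exp ( \pm \sqrt{\log\log (k+2)} )$. Consider the walk on $\{0,1,\ldots\}$ that steps from $0$ to $1$, and from $k \ge 1$ to $k+1$ with probability $v_k/(v_k+v_{k+1})$ and to $k-1$ otherwise. It satisfies (A2) with $c=-r/2$ and $s^2=1$. The gambler's ruin formula gives $\Pr [ M_1 \ge n ] = v_1/(v_1+\cdots+v_n)$, which is of order $n^{-\gamma} \exp ( \mp \sqrt{\log\log n} )$. See, however, Remark \ref{rmk:const}.
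\end{rmks}

\subsection{Running maxima and path integrals}

Define
\[ N_t := \max \{ n \ge 0 : \tau_n \le t \}, \qquad X_t^* := \max_{1 \le j \le t} X_j, \qquad S_t^{(\alpha)} := \sum_{j=1}^t X_j^\alpha . \]

\begin{theo}
\label{thm:paths}
Assume the hypotheses of Theorem \ref{thm:tails}, and let $\alpha \ge 0$ and $\eps>0$. Almost surely, the following inequalities hold for all large $t$.
\begin{itemize}
\item[(i)] If $-1<r \le 1$, then
\begin{gather*}
t^{\frac\gamma2} (\log t)^{-1-\eps} \le N_t \le t^{\frac\gamma2} (\log t)^{\eps}, \\
t^{\frac12} (\log t)^{-\frac1\gamma-\eps} \le X_t^* \le t^{\frac12} (\log t)^{\frac1\gamma+\eps}, \\
t^{\frac{\alpha+2}{2}} (\log t)^{-\frac{\alpha+2}{\gamma}-\eps} \le S_t^{(\alpha)} \le t^{\frac{\alpha+2}{2}} (\log t)^{\frac{\alpha+2}{\gamma}+\eps}.
\end{gather*}
\item[(ii)] If $r>1$, then
\[ t^{\frac1\gamma} (\log t)^{-\eps} \le X_t^* \le t^{\frac1\gamma} (\log t)^{\frac1\gamma+\eps} , \]
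and if $1<r \le 1+\alpha$, then
\[ t^{\frac{\alpha+2}{\gamma}} (\log t)^{-\eps} \le S_t^{(\alpha)} \le t^{\frac{\alpha+2}{\gamma}} (\log t)^{\frac{\alpha+2}{\gamma}+\eps} . \]
\end{itemize}
\end{theo}

In the remaining cases the growth is linear. When $\Exp[\eta_1]<\infty$, let
\[ \pi(x) := \frac{\Exp [ \# \{ t<\tau_1 : X_t = x \} ]}{\Exp[\eta_1]}, \qquad x \in \cS . \]

\begin{theo}
\label{thm:erg}
Assume the hypotheses of Theorem \ref{thm:tails}, with $r>1$. Then $\pi$ is a strictly positive probability distribution on $\cS$, and for any $\Phi : \cS \to [0,\infty)$, a.s.,
\[ \frac{N_t}{t} \to \frac{1}{\Exp[\eta_1]}, \qquad \frac1t \sum_{j=1}^t \Phi(X_j) \to \sum_{x \in \cS} \Phi(x) \pi(x) . \]
For bounded $\Phi$ the convergence also holds in $L^q$, $1 \le q<\infty$. For $\Phi(x)=x^\alpha$ the limit is $\Exp[\xi_1^{(\alpha)}]/\Exp[\eta_1]$, which lies in $(0,\infty)$ if $r>1+\alpha$. If the support of $\eta_1$ has greatest common divisor $1$, then $\Pr[X_t=x] \to \pi(x)$ for every $x \in \cS$.
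\end{theo}

\begin{rmk}
Theorems \ref{thm:paths} and \ref{thm:erg} together contain Theorems 2.4, 2.5, 2.6 and 2.8 of \cite{hmw}. The powers of $t$ agree. The powers of $\log t$ in the lower and upper bounds, with $\eps$ omitted, compare as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{ll|c|c}
 & & \text{\cite{hmw}} & \text{Theorem \ref{thm:paths}} \\ \hline
N_t, & r \le 1 & -3-r, \quad 1 & -1, \quad 0 \\
X_t^*, & r \le 1 & -\frac{4+r}{\gamma}, \quad \frac3\gamma & -\frac1\gamma, \quad \frac1\gamma \\
S_t^{(\alpha)}, & r \le 1 & -\frac{(\alpha+2)(4+r)}{\gamma}, \quad 2+\frac{3(\alpha+2)}{\gamma} & -\frac{\alpha+2}{\gamma}, \quad \frac{\alpha+2}{\gamma} \\
X_t^*, & r>1 & -\frac1\gamma, \quad \frac2\gamma & 0, \quad \frac1\gamma \\
S_t^{(\alpha)}, & 1<r \le 1+\alpha & -\frac{\alpha+2}{\gamma}, \quad 2+\frac{2(\alpha+2)}{\gamma} & 0, \quad \frac{\alpha+2}{\gamma}
\end{array}
\]
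It is noted in \cite{hmw} that the upper bounds there for $X_t^*$ can also be sharpened by the method of \cite{mvw}. We pass from Theorem \ref{thm:tails} to Theorems \ref{thm:paths} and \ref{thm:erg} by the standard regenerative argument, as in \cite{hmw}.
\end{rmk}

\section{Proofs of main results}
\label{sec:proofs}

Throughout this section we assume (A0)--(A3), and \eqref{moms} with $p>2$. The letter $C$ denotes a positive, finite, non-random constant that may change from line to line. It may depend on fixed exponents, but not on the variables $t$, $n$, $k$, $x$ or $y$. Inequalities between random variables hold a.s.

\subsection{Lyapunov functions}

Write
\[ D_t g := \Exp [ g(X_{t+1}) - g(X_t) \mid \F_t ], \qquad \mu_k := \Exp [ \Delta_t^k \mid \F_t ], \qquad w := \re + X_t . \]
Using (A2) for large $X_t$ and \eqref{moms} for bounded $X_t$, we have
\begin{equation}
\label{mubounds}
|\mu_1| \le C/w, \qquad \mu_2 \le C .
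\end{equation}
We need Taylor's formula in a form that is uniform in the test function.

\begin{lm}
\label{lem:taylor}
There are $\kappa>0$ and $C<\infty$ with the following property. If $b \in [0,p]$, and $g \in C^3[0,\infty)$ satisfies $|g^{(k)}(x)| \le K (\re+x)^{b-k}$ for all $x \ge 0$ and $0 \le k \le 3$, then
\[ \big| D_t g - g'(X_t) \mu_1 - \tfrac12 g''(X_t) \mu_2 \big| \le C K w^{b-2-\kappa} . \]
In particular, for each $A$, $D_t g$ is bounded on $\{X_t \le A\}$, uniformly in $t$.
\end{lm}

\begin{proof}
Let $u = |\Delta_t|/w$, $q = \min\{3,p\}$ and
\[ R = g(X_{t+1}) - g(X_t) - g'(X_t)\Delta_t - \tfrac12 g''(X_t) \Delta_t^2 . \]
If $u \le 1/2$, Taylor's theorem gives $|R| \le CKw^b u^3$. If $u>1/2$, each of the four terms of $R$ has modulus at most $CKw^b u^p$. So in both cases $|R| \le CKw^b(u^q+u^p)$. Now $\Exp[u^2 \mid \F_t] \le Cw^{-2}$ by \eqref{mubounds}, and $\Exp[u^p \mid \F_t] \le Cw^{-2-\delta}$ by \eqref{moms}. H\"older's inequality then gives $\Exp[u^q \mid \F_t] \le Cw^{-2-\kappa}$, where $\kappa = \delta(q-2)/(p-2) \in (0,\delta]$.
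\end{proof}

As in \cite{hmw}, let $f_{\beta,\nu}(x) := (\re+x)^\beta \log^\nu(\re+x)$.

\begin{lm}
\label{lem:drift}
Let $-\kappa<\beta<p$ and $\nu \in \R$. As $X_t \to \infty$,
\[ D_t f_{\beta,\nu} = \frac{s^2}{2} \, w^{\beta-2} (\log w)^\nu \left( \beta(\beta-\gamma) + \frac{\nu(2\beta-\gamma)+o(1)}{\log w} \right) . \]
If $\beta=\gamma=0$, the last factor may be replaced by $(\nu(\nu-1)+o(1))/\log^2 w$.
\end{lm}

\begin{proof}
Apply Lemma \ref{lem:taylor} with $b \in [0,p] \cap (\beta,\beta+\kappa)$, so that the remainder is smaller than $w^{\beta-2}$ by a power of $w$. With $L=\log w$, (A2) says that $w\mu_1 = -rs^2/2 + o(1/L)$ and $\mu_2 = s^2+o(1/L)$. It remains to substitute
\begin{align*}
f_{\beta,\nu}'(X_t) &= w^{\beta-1} L^\nu \big( \beta + \nu L^{-1} \big), \\
f_{\beta,\nu}''(X_t) &= w^{\beta-2} L^\nu \big( \beta(\beta-1) + \nu(2\beta-1) L^{-1} + \nu(\nu-1) L^{-2} \big).
\end{align*}
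If $\beta=0$, both derivatives carry an extra factor $1/L$, and hence so do the errors coming from (A2).
\end{proof}

\subsection{Technical lemmas}

Write $\tau := \tau_1 = 1+\eta_1$, which is not yet known to be finite. For $n \in \N$ and $y \ge 0$ let
\[ \sigma(n,y) := \min \{ t \ge n : X_t>y \text{ or } t \ge \tau \} . \]
The first lemma deals with the behaviour near the origin, and is used for the upper bounds.

\begin{lm}
\label{lem:stop}
For each $A \ge 0$ there is $K_A<\infty$ such that the following hold for all $n$ and $y$.
\begin{itemize}
\item[(i)] $\Exp [ \# \{ t : n \le t<\tau, \, X_t \le A \} \mid \F_n ] \le K_A$.
\item[(ii)] The time $\sigma=\sigma(n,y)$ is a.s.\ finite. If a function $g \ge 0$ and constants $\lambda, B \ge 0$ satisfy $D_t g \le -\lambda + B \1\{X_t \le A\}$ on $\{X_t \le y\}$ for all $t$, then
\[ \Exp [ g(X_\sigma) + \lambda(\sigma-n) \mid \F_n ] \le g(X_n) + BK_A . \]
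\end{itemize}
\end{lm}

\begin{proof}
Let $m_A$ be the maximum of $m(x,0)$, and $\varphi_A$ the minimum of $\varphi(x,0)$, over the finite set $\cS \cap [0,A]$. For $t \ge n$, conditioning on $\F_t$ and using (A1) gives
\[ \varphi_A \Pr [ t<\tau, \, X_t \le A \mid \F_n ] \le \Pr [ t<\tau \le t+m_A \mid \F_n ] . \]
At most $m_A$ values of $t$ satisfy $t<\tau \le t+m_A$. Summing over $t$ proves (i), with $K_A = m_A/\varphi_A$.

Part (i) with $A=y$ shows that $\sigma<\infty$. Summing the drift inequality over $n \le t<\sigma \wedge k$ and using (i), we obtain the bound in (ii) with $\sigma \wedge k$ in place of $\sigma$, for each $k \ge n$. Let $k \to \infty$ and apply Fatou's lemma.
\end{proof}

We turn to lower bounds. If $X$ is recurrent, then by (A3) its path consists of i.i.d.\ finite excursions. By (A1), each state is visited with positive probability. So in the recurrent case
\begin{equation}
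\label{visit}
\text{for each $z \in \cS$ there is $n \in \N$ with } \Pr [ n<\tau, \, X_n=z ] > 0 .
\end{equation}

\begin{lm}
\label{lem:lower}
Suppose that $X$ is recurrent. Let $f=f_{\beta,\nu}$, where $\nu>0$, $0<\beta<p$ and $\beta \ge \gamma$. Then $\Pr [ T(y) \ge y^2 ] \ge 1/(Cf(y))$ for all large $y$.
\end{lm}

\begin{proof}
Fix a smooth $\chi : [0,\infty) \to [0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $y \ge 1$ put
\[ g_y(x) := f(y) + \chi(x/y) \big( f(x)-f(y) \big) . \]
Then $g_y=f$ on $[0,y]$ and $g_y=f(y)$ on $[2y,\infty)$. Since $f$ is increasing, $g_y \ge f(y)$ on $[y,\infty)$. We have $|f^{(k)}(x)| \le C(\re+x)^{-k} f(x)$ for $k \le 3$, and $f(2y) \le Cf(y)$, so Leibniz's rule gives
\[ |g_y^{(k)}(x)| \le C (\re+x)^{-k} f(x \wedge y), \qquad x \ge 0, \ 0 \le k \le 3 . \]

Apply Lemma \ref{lem:taylor} to $g_y-f$, with $K=C$ and a fixed $b \in (\beta, \min\{p,\beta+\kappa\})$. This function vanishes on $[0,y]$, so $|D_t g_y - D_t f| \le Cw^{b-2-\kappa}$ on $\{X_t \le y\}$. By Lemma \ref{lem:drift}, $D_t f \ge w^{\beta-2}/(C\log w)$ for large $X_t$. Hence there is $A$, not depending on $y$, such that
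\begin{equation}
\label{below}
D_t g_y \ge 0 \quad \text{on } \{ A<X_t \le y \} .
\end{equation}
Applying Lemma \ref{lem:taylor} to $g_y$, with $b=0$ and $K=Cf(y)$, and using \eqref{mubounds}, we also get
\begin{equation}
\label{above}
D_t g_y \ge - C f(y)/y^2 \quad \text{on } \{ X_t>y \} .
\end{equation}

Fix $z \in \cS$ with $z>A$. By \eqref{visit}, we may fix $n_0$ so that $E := \{ n_0<\tau, \, X_{n_0}=z \}$ has positive probability. Let $y>z$ be large, and put $h := g_y-f(A)$. Then $|h| \le Cf(y)$ everywhere, $h \le 0$ on $[0,A]$, and $h \ge f(y)/2$ on $[y,\infty)$. So \eqref{below} and \eqref{above} show that, for a constant $C_0$ and $\rho := 1-C_0/y^2 \in (\frac12,1)$,
\begin{equation}
\label{mult}
\Exp [ h(X_{t+1}) \mid \F_t ] \ge \rho^{\1\{X_t>y\}} h(X_t) \quad \text{on } \{X_t>A\} .
\end{equation}
For $t \ge n_0$ define
\[ U_t := \# \{ j : n_0 \le j<t, \, X_j>y \}, \qquad W_t := \rho^{-U_t} h(X_t), \]
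and let $J := \min \{ t \ge n_0 : X_t \le A \text{ or } U_t \ge y^2 \}$. Since $U_{t+1} = U_t + \1\{X_t>y\}$ is $\F_t$-measurable, \eqref{mult} says that $(W_{t \wedge J})_{t \ge n_0}$ is a submartingale. Its modulus is at most $\rho^{-y^2-1} \sup|h| \le Cf(y)$.

On $E$ we have $J \le \tau<\infty$ and $U_J \le T(y)$, and $W_J \le 0$ unless $U_J \ge y^2$. By optional stopping,
\[ \big( f(z)-f(A) \big) \Pr[E] = \Exp [ W_{n_0} \1_E ] \le \Exp [ W_J \1_E ] \le C f(y) \Pr [ T(y) \ge y^2 ] . \]
The left-hand side is positive and does not depend on $y$.
\end{proof}

The last lemma is a standard estimate for i.i.d.\ variables, needed only for Theorem \ref{thm:paths}.

\begin{lm}
\label{lem:iid}
Let $\zeta_1,\zeta_2,\ldots$ be i.i.d.\ and non-negative, with $\Pr[\zeta_1 \ge x] = x^{-\theta} (\log x)^{o(1)}$ as $x \to \infty$, for some $\theta>0$. Suppose either that $Z_n = \max_{i \le n} \zeta_i$, or that $\theta \le 1$ and $Z_n = \sum_{i \le n} \zeta_i$. Then for each $\eps>0$, a.s., for all large $n$,
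\[ n^{1/\theta} (\log n)^{-\eps} \le Z_n \le n^{1/\theta} (\log n)^{(1/\theta)+\eps} . \]
\end{lm}

\begin{proof}
Call the two bounds $a_n$ and $b_n$. Since $Z_n$ is non-decreasing and $\eps$ is arbitrary, it is enough, by the Borel--Cantelli lemma, to show that they fail with summable probabilities along $n=2^k$. We have
\begin{gather*}
\Pr[Z_n<a_n] \le \exp ( -n \Pr[\zeta_1 \ge a_n] ) = \exp ( -k^{\theta\eps+o(1)} ), \\
\Pr \Big[ \max_{i \le n} \zeta_i \ge b_n \Big] \le n \Pr[\zeta_1 \ge b_n] = k^{-1-\theta\eps+o(1)} .
\end{gather*}
This leaves the upper bound for sums. For $\theta \le 1$, integrating the tail gives
\[ \Exp[\zeta_1 \wedge b_n] \le b_n^{1-\theta} k^{1+o(1)}, \qquad \Exp[(\zeta_1 \wedge b_n)^2] \le b_n^{2-\theta} k^{o(1)} . \]
Since $nb_n^{-\theta} = (\log n)^{-1-\theta\eps}$, the sum $Z_n' = \sum_{i \le n} (\zeta_i \wedge b_n)$ has mean $o(b_n)$ and variance at most $b_n^2 k^{-1-\theta\eps+o(1)}$. By Chebyshev's inequality, $\Pr[Z_n \ge b_n] = \Pr[Z_n' \ge b_n] \le k^{-1-\theta\eps+o(1)}$.
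\end{proof}

\subsection{Proofs of the results from Section \ref{sec:results}}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
Fix $\nu>0$. We begin with the maximum. By Lemma \ref{lem:drift}, $g=f_{\gamma,-\nu}$ has negative drift for large $X_t$. So Lemma \ref{lem:stop}(ii), with $\lambda=0$, gives $\Exp[g(X_{\sigma(1,y)})] \le C$. On $\{M_1>y\}$ we have $X_{\sigma(1,y)}>y$, and $g$ is eventually increasing. Hence, for large $y$,
\begin{equation}
\label{maxbound}
\Pr[M_1>y] \le C/g(y) \le C y^{-\gamma} \log^\nu y .
\end{equation}

Next we bound the duration. Fix $0<\beta<\min\{2,\gamma\}$. By Lemma \ref{lem:drift} there are $a, A>0$ such that $D_t f_{\beta,0} \le -aw^{\beta-2}$ on $\{X_t>A\}$. So Lemma \ref{lem:stop}(ii) applies to $f_{\beta,0}$, with $\lambda = a(\re+y)^{\beta-2}$ and with $B$ not depending on $y$. Note that $\sigma(n,y)=n$ unless $X_n \le y$ and $\tau>n$. Therefore, for a constant $C_1$ and all $y \ge 1$,
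\[ \Exp [ \sigma(n,y)-n ] \le \frac{(\re+y)^\beta + BK_A}{a(\re+y)^{\beta-2}} \, \Pr[\tau>n] \le C_1 y^2 \, \Pr[\tau>n] . \]
If $\tau>2n$ and $M_1 \le y$, then $\sigma(n,y)-n>n$. Markov's inequality now gives the doubling inequality
\begin{equation}
\label{doubling}
\Pr[\tau>2n] \le \Pr[M_1>y] + \frac{C_1y^2}{n} \, \Pr[\tau>n] .
\end{equation}
Take $n=2^k$, choose $y$ so that $C_1y^2/n = 2^{-1-\gamma/2}$, and put $u_k := 2^{k\gamma/2} \Pr[\tau>2^k]$. By \eqref{maxbound} and \eqref{doubling},
\[ u_{k+1} \le Ck^\nu + \tfrac12 u_k \quad \text{for all large } k, \]
and so $u_k \le Ck^\nu$ by induction. By monotonicity, for large $y$,
\begin{equation}
\label{etabound}
\Pr[\eta_1 \ge y^2] \le C y^{-\gamma} \log^\nu y .
\end{equation}

In particular, $X$ is recurrent, and Lemma \ref{lem:lower} applies to $f_{\gamma,\nu}$. Taking $\nu<\eps$, we obtain the first inequality in \eqref{sandwich}. The last inequality follows from \eqref{etabound} and from \eqref{maxbound} at $y/2$.

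Finally, $y^\alpha T(y) \le \xi_1^{(\alpha)} \le \eta_1 M_1^\alpha$. Thus each of the events $\{M_1 \ge y\}$, $\{\eta_1 \ge y^2\}$ and $\{\xi_1^{(\alpha)} \ge y^{\alpha+2}\}$ contains $\{T(y) \ge y^2\}$ and is contained in $\{M_1 \ge y \text{ or } \eta_1 \ge y^2\}$. This completes \eqref{sandwich}. As $\eps$ is arbitrary, it also gives \eqref{tails}, on setting $x=y^{\gamma/\theta}$. The statement about moments follows by integrating \eqref{tails} with $\eps=1$.
\end{proof}

\begin{rmk}
\label{rmk:const}
Suppose that (A2) holds with $o(\log^{-1-a} X_t)$ in place of $o(1/\log X_t)$, for some $a>0$. The computation in Lemma \ref{lem:drift} then shows that $f_\pm := 2f_{\gamma,0} \mp f_{\gamma,-a}$ satisfy
\[ D_t f_\pm = \big( \pm a\gamma s^2/2 + o(1) \big) w^{\gamma-2} \log^{-1-a} w . \]
Both functions are comparable to $(\re+x)^\gamma$, and $f_+$ is increasing. Using $f_\pm$ in place of $f_{\gamma,\pm\nu}$, the same proof gives \eqref{sandwich} and \eqref{tails} with positive constants in place of the logarithmic factors.
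\end{rmk}

\begin{proof}[Proof of Theorems \ref{thm:paths} and \ref{thm:erg}]
The process is recurrent, so the excursions are i.i.d.\ and $N_t \to \infty$. Since $\tau_{N_t} \le t<\tau_{N_t+1}$, we have $N_t+1 \le t$ and
\begin{equation}
\label{blocks}
\max_{i \le N_t} M_i \le X_t^* \le \max_{i \le N_t+1} M_i, \qquad \sum_{i \le N_t} \xi_i^{(\alpha)} \le S_t^{(\alpha)} \le \sum_{i \le N_t+1} \xi_i^{(\alpha)} .
\end{equation}
Let $(Y_t,\theta)$ be either $(X_t^*,\gamma)$ or, provided that $r \le 1+\alpha$, $(S_t^{(\alpha)}, \frac{\gamma}{\alpha+2})$. In the second case $\theta \le 1$. By \eqref{tails}, \eqref{blocks} and Lemma \ref{lem:iid}, for each $\eps>0$, a.s., for all large $t$,
\begin{equation}
\label{viaN}
N_t^{1/\theta} (\log t)^{-\eps} \le Y_t \le N_t^{1/\theta} (\log t)^{(1/\theta)+\eps} .
\end{equation}

If $r \le 1$, we may take $Y_t = S_t^{(0)} = t$ and $\theta=\gamma/2$. Solving \eqref{viaN} for $N_t$ gives the first line of Theorem \ref{thm:paths}(i), and substituting this back into \eqref{viaN} gives the other two.

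If $r>1$, then $\Exp[\eta_1]<\infty$ by Theorem \ref{thm:tails}. The strong law of large numbers and \eqref{blocks} with $\alpha=0$ give $N_t/t \to 1/\Exp[\eta_1]$. With \eqref{viaN}, this proves Theorem \ref{thm:paths}(ii).

We continue with $r>1$. The masses $\pi(x)$ sum to $1$ by definition, and are positive by \eqref{visit}. The sums of $\Phi(X_t)$ over successive excursions are i.i.d.\ and non-negative, with mean $\Exp[\eta_1] \sum_x \Phi(x)\pi(x)$. Bounding $\sum_{j \le t} \Phi(X_j)$ as in \eqref{blocks} and applying the strong law gives the stated a.s.\ limit. For bounded $\Phi$, bounded convergence gives the $L^q$ limit. By Theorem \ref{thm:tails}, $\Exp[\xi_1^{(\alpha)}]<\infty$ when $r>1+\alpha$. Lastly, by (A3),
\[ \Pr[X_t=x] = \sum_{j=1}^t \Pr \big[ t-j+1 \in \{\tau_0,\tau_1,\ldots\} \big] \, \Pr[ j<\tau, \, X_j=x ] . \]
If the support of $\eta_1$ has greatest common divisor $1$, the discrete renewal theorem \cite[Chapter XIII]{feller} states that the first factor tends to $1/\Exp[\eta_1]$ as $t \to \infty$, for each $j$. The second factors sum over $j \in \N$ to $\pi(x)\Exp[\eta_1]$. Dominated convergence completes the proof.
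\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
The case $-1<r \le 1$ is contained in Theorem \ref{thm:tails}. In the other cases we read off the drifts from Lemma \ref{lem:drift}.

If $r>1$, then $D_t f_{2,0} \to s^2(2-\gamma)<0$ as $X_t \to \infty$. So Lemma \ref{lem:stop}(ii) applies with $\lambda>0$ and $B$ not depending on $y$, and $\Exp[\sigma(1,y)] \le C$. Letting $y \to \infty$ gives $\Exp[\tau]<\infty$.

If $r=-1$, then $f_{0,1/2}$ has negative drift for large $X_t$. As in \eqref{maxbound}, $\Pr[M_1>y] \le C/f_{0,1/2}(y) \to 0$. On $\{M_1 \le y\}$ we have $\tau=\sigma(1,y)<\infty$, so $X$ is recurrent. Lemma \ref{lem:lower} with $f=f_{1,1}$ gives $\Pr[\eta_1 \ge y^2] \ge 1/(Cy\log y)$ for large $y$, and so $\Exp[\eta_1]=\infty$.

If $r<-1$, take $\max\{\gamma,-\kappa\}<\beta<0$. Then $g=f_{\beta,0}$ is positive and decreasing, and $D_t g \le 0$ on $\{X_t>A\}$ for some $A$. By (A1), there are $z>A$ and $n$ with $\Pr[X_n=z]>0$. By optional stopping, the conditional probability of a later visit to $[0,A]$, given $X_n=z$, is at most $g(z)/g(A)<1$. So with positive probability $X$ visits $0$ only finitely often. By (A3)(b), this rules out recurrence.
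\end{proof}

\end{document}
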